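# A short proof of Lovász's formula for the rank of connection matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that the $k$-th connection matrix of a twin-free weighted graph has rank equal to the number of orbits of its automorphism group on $k$-tuples of nodes. We give a self-contained proof of less than a page. A sum of squares and one-variable interpolation express the equality relation in terms of homomorphism functions. The indicator of an orbit is then obtained by writing out the definition of an automorphism. A separate section extends the method to simple test graphs and to any field whose characteristic does not divide the order of the automorphism group.

## 1. The theorem

A *weighted graph* $G$ consists of a node set $V=\{1,\dots,m\}$, node weights $\alpha:V\to\mathbb R_{>0}$, and symmetric edge weights $\beta:V\times V\to\mathbb R$. The loop weights $\beta(i,i)$ are arbitrary. The graph is *twin-free* if the rows of $\beta$ are distinct. Its automorphism group $\Gamma$ consists of the permutations of $V$ that preserve $\alpha$ and $\beta$. Let $\operatorname{orb}_k(G)$ be the number of orbits of $\Gamma$ on $V^k$.

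A *$k$-labeled graph* $F$ is a finite graph, with multiple edges allowed but without loops, in which $k$ distinct nodes are labeled $1,\dots,k$. Number its other nodes $k+1,\dots,n$ and put

$$
h_F(x_1,\dots,x_k)=\sum_{x_{k+1},\dots,x_n\in V}\ \prod_{u=k+1}^n\alpha(x_u)\prod_{uv\in E(F)}\beta(x_u,x_v).
$$

The same expression with all nodes unlabeled is the number $\hom(F,G)$.

The product $FF'$ is obtained from the disjoint union of $F$ and $F'$ by identifying equally labeled nodes. The unlabeled nodes of $F$ and $F'$ are summed over independently, so $h_{FF'}=h_Fh_{F'}$. The *connection matrix* $M(k,G)$ has rows and columns indexed by the $k$-labeled graphs, and entries

$$
\hom(FF',G)=\sum_{y\in V^k}\alpha(y_1)\cdots\alpha(y_k)\,h_F(y)\,h_{F'}(y). \tag{1}
$$

**Theorem 1** (Lovász [7, Theorem 2.2 and Lemma 2.5]). *Let $G$ be a twin-free weighted graph and let $k\ge0$. The functions $h_F$ span exactly the space of $\Gamma$-invariant functions $V^k\to\mathbb R$, and*

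$$
\operatorname{rk}M(k,G)=\operatorname{orb}_k(G).
$$

## 2. Earlier proofs, and what is new

Freedman, Lovász and Schrijver [3] introduced connection matrices and used (1) to bound the rank by $m^k$. The two main proofs of the exact formula first establish a *separation lemma*: if $h_F(a)=h_F(b)$ for all $F$, then $a$ and $b$ lie in the same orbit.

- **Lovász [7]** reduces the theorem to this lemma using idempotent bases of graph algebras. He shows that indistinguishable tuples can be restricted and, by a trace operator, extended. He then treats bijective tuples, surjective tuples and arbitrary tuples in turn. A small correction suggested by Dyer is noted in [1].
- **Cai and Govorov [1]** give the simplest earlier proof I know. It is elementary, and it also covers all fields of characteristic zero, simple test graphs and directed graphs. It first treats tuples that contain every node at least $2m^2$ times, using the pigeonhole principle, a multivariate Vandermonde lemma and three families of test graphs. A second argument passes to arbitrary tuples, and a third derives the rank.

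Goodall, Regts and Vena [5] extend the theorem to characteristic zero, relying on Lovász's proof of the separation lemma. Regts [10] remarks that Theorem 1 can be proved using Schrijver's characterization of algebras of invariant tensors. Young [11] extends the argument of [1] to counting constraint satisfaction problems, and also gives an approach through Tannaka–Krein duality. Lovász and Szegedy [9] extend the description of orbits to graphons.

**What is new** is the proof in Section 3, which writes down the indicator of each orbit directly. It needs no separation lemma, no structure theory of algebras, no extension of tuples, and no reduction to special tuples. Apart from the rank of a Gram matrix, its only outside fact is that every function on a finite set of numbers agrees with a polynomial. It proves the theorem at full strength: $G$ may have loops, negative edge weights and unequal node weights, while the test graphs have no loops and no coinciding labels.

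**Credit for the ingredients.** Rule (I) below appears in Lovász and Szegedy [8]. They also prove that equality is expressible, calling such an expression a *contractor*. One of their proofs uses Theorem 1, and their direct proof uses a generic matrix, Cauchy–Schwarz and a maximal-rank argument. The sum of squares in Step 1 is the squared neighborhood distance of [9], where it is used to build approximate identities. Dvořák [2] translated logical formulas into linear combinations of graphs for unweighted targets. Defining an orbit by writing out the whole finite structure is a classical idea from the Galois theory of relations, which goes back to Krasner [6]. The contribution here is to put equality first, obtain it in one line, and observe that the whole weighted theorem then follows.

## 3. Proof of Theorem 1

Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

Call a function of finitely many $V$-valued variables *expressible* if it is a linear combination of functions $h_F$, with one labeled node for each variable. We may rename variables, and we may add unused variables by adding isolated labeled nodes. Constants are expressible. So is $\beta(x,y)$, by a single edge, whenever $x$ and $y$ are two different variables (they may take the same value). There are three closure rules.

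- **(P)** Sums and products of expressible functions are expressible, since $h_Fh_{F'}=h_{FF'}$.
- **(S)** If $f$ is expressible, so is $\sum_{z\in V}\alpha(z)f(\dots,z)$: erase the label belonging to $z$.
- **(I)** If $f$ is expressible, so is $g\circ f$ for every real function $g$ defined on the values of $f$. Indeed, $f$ takes finitely many values, so $g$ agrees on them with a polynomial, and (P) applies. In particular, $[f=c]$ is expressible for every constant $c$.

**Step 1: equality.** Since $\alpha>0$ and $G$ is twin-free,

$$
[x=y]=\Big[\ \sum_{z\in V}\alpha(z)\big(\beta(x,z)-\beta(y,z)\big)^2=0\ \Big].
$$

The right side is expressible by (P), (S) and (I).

**Step 2: node weights and loops.** The function $\alpha(x)=\sum_z\alpha(z)[x=z]$ is now expressible, and so is $1/\alpha(x)$, by (I). Applying (S) to $f/\alpha(z)$ shows that plain sums $\sum_z f$ also preserve expressibility. In particular, $\beta(x,x)=\sum_z[x=z]\,\beta(x,z)$ is expressible.

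**Step 3: orbits.** Fix $a\in V^k$. By Steps 1 and 2 and the rules, the following function of $y\in V^k$ is expressible:

$$
\sum_{x_1,\dots,x_m\in V}\ \prod_{i<j}\big(1-[x_i=x_j]\big)\ \prod_i[\alpha(x_i)=\alpha(i)]\ \prod_{i,j}[\beta(x_i,x_j)=\beta(i,j)]\ \prod_{s=1}^k[x_{a_s}=y_s].
$$

The first three products say that $i\mapsto x_i$ is an automorphism, and the last says that it sends $a$ to $y$. So the sum equals the order of the stabilizer of $a$ when $y$ is in the orbit of $a$, and is zero otherwise. Hence the indicator of every orbit is expressible.

**Conclusion.** The orbit indicators form a basis of the $\Gamma$-invariant functions. Each $h_F$ is invariant, as one sees by applying an automorphism to its summation variables. Thus the $h_F$ span exactly the invariant functions, a space of dimension $\operatorname{orb}_k(G)$. By (1), $M(k,G)$ is the Gram matrix of the $h_F$ for a positive definite inner product, so its rank is this dimension. ∎

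The separation lemma is now a corollary. If all $h_F$ agree at $a$ and $b$, then so does the indicator of the orbit of $a$.

## 4. Supplement: simple test graphs and other fields

This section is not needed for Theorem 1. It shows that the same method gives the stronger undirected results of Cai and Govorov, and that it also works in positive characteristic.

Let $K$ be a field. A *$K$-weighted graph* has nonzero node weights and symmetric edge weights in $K$. The other definitions are unchanged. Call a labeled graph *simple* if it has no multiple edges and no edge between two labeled nodes. A superscript, as in $h_F^G$, indicates the target graph.

**Theorem 2.** *Let $G$ be a twin-free $K$-weighted graph on $m$ nodes, and suppose that $|\Gamma|\ne0$ in $K$. Let $k\ge 0$.*

1. *The $h_F$ with $F$ simple span the $\Gamma$-invariant functions $V^k\to K$, and $\operatorname{rk}M(k,G)=\operatorname{orb}_k(G)$.*
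2. *Let $G'$ be a $K$-weighted graph on at most $m$ nodes, and let $a\in V^k$ and $a'\in V(G')^k$. If $h_F^G(a)=h_F^{G'}(a')$ for all simple $F$, then some isomorphism $G\to G'$ sends $a$ to $a'$.*

In characteristic zero this is due to Cai and Govorov [1]. Part 2 with $k=0$ contains Lovász's isomorphism corollary [7, Corollary 2.6]. I have not seen the weighted statement in positive characteristic; for related results on unweighted graphs modulo 2, see [4]. The idea of using a tuple with many repetitions to avoid multiple edges is taken from [1].

**Proof.** For part 1, take $G'=G$. We read each formula in both targets $H\in\{G,G'\}$. Variables range over $V(H)$, and $\alpha,\beta$ denote the weights of $H$. Quantities marked with $G$ are always computed in $G$.

Now call a formula *expressible* if a single $K$-linear combination of simple labeled graphs gives its values in both targets. Simple graphs are closed under products and under erasing labels, and a formula takes finitely many values in the two targets together. So (P), (S) and (I) still hold. The single edge is no longer available, and we use the following rule in its place.

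- **(S′)** If $f(z,x_1,\dots,x_r)$ is expressible and $I\subseteq\{1,\dots,r\}$, then so is $\sum_z\alpha(z)f(z,x)\prod_{t\in I}\beta(z,x_t)$.

To see this, join the node of $z$ to the nodes of the $x_t$ with $t\in I$, and then erase its label. The resulting graphs are simple.

*Telling nodes apart.* Let $n=m^2$, and fix $b\in V^n$ listing each node of $G$ exactly $m$ times. For $I\subseteq\{1,\dots,n\}$ and variables $u=(u_1,\dots,u_n)$ and $z$, the function

$$
c_I(u,z)=\sum_w\alpha(w)\,\beta(w,z)\prod_{t\in I}\beta(w,u_t)
$$

is expressible by (S′). We claim that the $m$ vectors $\big(c_I^G(b,i)\big)_I$, for $i\in V$, are distinct.

Fix $v\in V$. For each $j\ne v$, twin-freeness gives a position $t_j$ with $\beta_G(v,b_{t_j})\ne\beta_G(j,b_{t_j})$. These positions can be chosen distinct, because each node occurs $m$ times in $b$. The product

$$
\prod_{j\ne v}\big(\beta_G(w,b_{t_j})-\beta_G(j,b_{t_j})\big)
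$$

is nonzero exactly when $w=v$. Expand it, multiply by $\alpha_G(w)\beta_G(w,i)$, and sum over $w$. This writes $\beta_G(v,i)$ as a linear combination of the $c_I^G(b,i)$, with coefficients independent of $i$. So the vector belonging to $i$ determines every $\beta_G(v,i)$, and hence determines $i$. This proves the claim.

For $i\in V$, define the expressible function

$$
T_i(u,z)=\prod_I\big[c_I(u,z)=c_I^G(b,i)\big].
$$

By the claim, for each fixed $u$ the $m$ sets $C_i=\{z\in V(H):T_i(u,z)=1\}$ are pairwise disjoint.

*Recognizing isomorphisms.* Let $W(u)$ be the product of the indicators of the following equations, over all $i,j\in V$ and $1\le t\le n$:

$$
\sum_z\alpha(z)\,T_i(u,z)=\alpha_G(i), \tag{2}
$$

$$
\sum_{z,w}\alpha(z)\alpha(w)\,T_i(u,z)\,T_j(u,w)\,\beta(z,w)=\alpha_G(i)\alpha_G(j)\beta_G(i,j), \tag{3}
$$

$$
\sum_z\alpha(z)\,T_i(u,z)\,\beta(z,u_t)=\alpha_G(i)\beta_G(i,b_t). \tag{4}
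$$

The rules show that $W$ is expressible. If $u=\sigma(b)$ for an isomorphism $\sigma:G\to H$, then $C_i=\{\sigma(i)\}$ for all $i$, and so $W(u)=1$.

Conversely, suppose that $W(u)=1$. By (2), the $m$ disjoint sets $C_i$ are nonempty. Since $H$ has at most $m$ nodes, $C_i=\{\sigma(i)\}$ for a bijection $\sigma:V\to V(H)$. Now (2) and (3) say that $\sigma$ is an isomorphism. Then (4) gives $\beta_G(i,\sigma^{-1}(u_t))=\beta_G(i,b_t)$ for all $i$ and $t$, so $u=\sigma(b)$ by twin-freeness.

*Counting isomorphisms.* Since $b$ lists every node, $\sigma(b)$ determines $\sigma$. Put $\lambda=\prod_t\alpha_G(b_t)\ne0$. For $a\in V^k$, the expressible function

$$
N_a(y)=\lambda^{-1}\sum_u\ \prod_{t=1}^n\alpha(u_t)\cdot W(u)\prod_{s=1}^kT_{a_s}(u,y_s)
$$

therefore equals, in $K$, the number of isomorphisms $G\to H$ that send $a$ to $y$.

The sizes of stabilizers and orbits divide $|\Gamma|$, so they are nonzero in $K$. In part 2 we get $N_a^{G'}(a')=N_a^G(a)\ne0$, so the required isomorphism exists.

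In part 1, $N_a^G$ is a nonzero multiple of the indicator of the orbit $\Gamma a$. As every $h_F$ is invariant, this proves the spanning statement. In the basis of orbit indicators, the bilinear form in (1) is diagonal, with nonzero entries $|\Gamma a|\prod_s\alpha_G(a_s)$. It is therefore nondegenerate on the span of the $h_F$, and $M(k,G)$ has rank $\operatorname{orb}_k(G)$. ∎
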